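\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}[theorem]{LEMMA}
\newenvironment{proof}{\par\noindent PROOF:}{\hfill$\square$\par\medskip}
\newcommand{\prunez}{PRUNE$_0$}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf [#1]}}

\title{A Short Completeness Proof for Reynolds' LTL Tableau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reynolds' tree-shaped tableau decides satisfiability in linear time temporal logic (LTL). Its pruning rules are easy to state, but showing that they preserve completeness has been harder. The original proof analyses a hypothetical infinite walk that jumps back up the tableau, and a later one first constructs an extremal infinite model.

We give a direct proof of under a page. Walk down the tableau, always heading by a shortest route for the eventuality that has waited longest. If this branch were pruned, an integer determined by a label would be smaller than itself. The proof covers both pruning rules and every order of rule application, and it also justifies a single stronger rule.
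\end{abstract}

\section{Introduction}
\label{sec:intro}

Satisfiability checking for LTL is a basic task in the analysis of specifications, and tableaux are among the oldest methods for it. Wolper's tableau \cite{Wol85} is a graph, and Schwendimann's \cite{Sch98} is a tree whose branches exchange information. Reynolds \cite{Rey16} found a tree-shaped tableau whose branches are independent. It has since been implemented \cite{BGMR16}, parallelised \cite{MR17} and encoded into SAT \cite{GGMV24}.

Two rules, PRUNE and \prunez, keep this tableau finite by rejecting branches that repeat a label without making progress. The main result of \cite{Rey16} is that they do not reject too much: \emph{every finished tableau for a satisfiable formula has a successful branch}. The difficulty is that the branch traced by a given model may well be pruned.

The proof in \cite{Rey16} follows a fixed model anyway. Whenever it meets a pruned leaf it jumps back to an ancestor, while continuing forwards in the model. It then has to exclude an endless walk, which it does by studying the jumps that recur infinitely often.

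The closest previous work, and the simplest earlier proof that we know, is that of Geatti, Gigante, Montanari and Reynolds \cite{GGMR18}. It was given for timed extensions of LTL, in a system without \prunez; see also \cite{GGMV24}. That proof represents models by infinite sequences of sets of formulas, called pre-models, and orders them by the delays with which they fulfil their eventualities. A limit argument yields a minimal, or \emph{greedy}, pre-model. A branch is extracted from it, and if that branch were pruned then cutting out a segment would give a smaller pre-model.

The proof below has no jumps, pre-models, limits or cutting of segments. It attends to one eventuality at a time and chooses a fresh model at each time step, so all that is ever minimised about a model is one positive integer.

The ingredients are familiar. Following a model through the static rules, and fulfilling an eventuality when the model allows, is taken from \cite{Rey16}. The preference for models with early fulfilment is the idea of \cite{GGMR18}. Keeping one eventuality in focus, with the others waiting their turn, is in the focus games of Lange and Stirling \cite{LS01}. That a context need not recur while a single eventuality is awaited underlies the calculi of \cite{BL08,GHLN08}. What we add is the observation that serving the \emph{oldest} eventuality first produces a branch that neither of Reynolds' rules can cross.

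We fix notation for LTL in Section~\ref{sec:synsem}, recall the tableau in Sections~\ref{sec:tab} and~\ref{sec:rules}, and motivate the proof in Section~\ref{sec:motiv}. Section~\ref{sec:correct} contains the completeness proof, preceded by the routine proofs of termination and soundness so that no earlier result is assumed. Section~\ref{sec:strong} gives the stronger rule, Section~\ref{sec:example} an example, and Section~\ref{sec:concl} concludes.

\section{Syntax and Semantics}
\label{sec:synsem}

Formulas are built from a countable set $AP$ of atoms and the constants $\top,\bot$ by the connectives $\neg,\wedge,\vee,\rightarrow,\leftrightarrow,X,F,G,U$, all treated as primitive. The length $|\alpha|$ of a formula is its number of symbols, not counting brackets.

A \emph{structure} $(S,R,g)$ consists of a finite set $S$, a serial relation $R$ on $S$, and a set $g(s)\subseteq AP$ for each $s\in S$. A \emph{fullpath} is a sequence $\sigma=\langle\sigma_0,\sigma_1,\dots\rangle$ with every $(\sigma_i,\sigma_{i+1})\in R$. Its suffix from position $k$ is written $\sigma_{\geq k}$. We regard a fullpath as coming with its structure. The Boolean symbols have their classical meaning, and:
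\begin{center}
\begin{tabular}{lll}
$\sigma\models p$ & iff & $p\in g(\sigma_0)$;\\
$\sigma\models X\alpha$ & iff & $\sigma_{\geq1}\models\alpha$;\\
$\sigma\models F\alpha$ & iff & $\sigma_{\geq k}\models\alpha$ for some $k\geq0$;\\
$\sigma\models G\alpha$ & iff & $\sigma_{\geq k}\models\alpha$ for all $k\geq0$;\\
$\sigma\models\alpha U\beta$ & iff & for some $k\geq0$, $\sigma_{\geq k}\models\beta$ and $\sigma_{\geq j}\models\alpha$ for all $j<k$.
\end{tabular}
\end{center}
A \emph{model} of a set of formulas is a fullpath, through any structure, that satisfies all of them. A set or formula with a model is \emph{satisfiable}.

\section{General Idea of the Tableau}
\label{sec:tab}

A tableau for $\phi$ is a tree, drawn with the root at the top, in which each node $x$ carries a set $\Gamma_x$ of formulas. The root carries $\{\phi\}$. We write $x\leq y$ if $x$ is $y$ or an ancestor of $y$, and $(x,y]$ for the set of nodes $z$ with $x<z\leq y$.

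The tree grows by applying a rule to any unmarked leaf. The rule either gives the leaf children or marks it with a tick or a cross. The tableau is \emph{finished} when all leaves are marked, and \emph{successful} when some leaf is ticked.

The \emph{elementary} formulas are those of the forms $p$, $\neg p$, $X\alpha$ and $\neg X\alpha$, where $p\in AP$. A node is \emph{poised} if its label is a non-empty set of elementary formulas containing no pair $\alpha,\neg\alpha$.

The \emph{eventualities} are the formulas $\alpha U\beta$ and $F\beta$, whose \emph{goal} is $\beta$, and the formulas $\neg G\beta$, whose goal is $\neg\beta$. If $\varepsilon$ is an eventuality then $X\varepsilon$ is an \emph{$X$-eventuality}, with the same goal.\footnote{The definition in \cite[Section 3]{Rey16} includes $X\neg G\beta$, as soundness requires, although the rules there list only the other two forms. Our completeness proof works under either reading.} It is \emph{fulfilled in} $(x,y]$ if its goal belongs to the label of a node in $(x,y]$. For poised nodes $u\leq v$ put
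\[
P(u,v)=\{\,e\in\Gamma_u \mid e\text{ is an $X$-eventuality not fulfilled in }(u,v]\,\}.
\]
These are the demands made at $u$ that are still pending at $v$. The set $P(u,u)$ contains all the $X$-eventualities of $\Gamma_u$, and $P(u,v)$ can only shrink as $v$ moves down a branch.

\section{Rules}
\label{sec:rules}

The rules are those of \cite{Rey16}, together with the rules for the remaining connectives from its long version \cite{Rey16long}. We begin with the \emph{static} ones.

A leaf with empty label is ticked (the EMPTY rule). A leaf whose label contains $\bot$, $\neg\top$ or a pair $\alpha,\neg\alpha$ may be crossed. A leaf labelled $\Delta\cup\{\psi\}$, with $\psi\notin\Delta$, may be \emph{decomposed} on the \emph{pivot} $\psi$. It then gets one child $\Delta\cup A$ for each \emph{alternative} $A$ of $\psi$, in the order shown:
\[
\begin{array}{ll@{\qquad\qquad}ll}
\text{pivot}&\text{alternatives}&\text{pivot}&\text{alternatives}\\ \hline
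\top,\ \neg\bot&\emptyset&\neg\neg\alpha&\{\alpha\}\\
\alpha\wedge\beta&\{\alpha,\beta\}&\neg(\alpha\wedge\beta)&\{\neg\alpha\}\mid\{\neg\beta\}\\
\alpha\vee\beta&\{\alpha\}\mid\{\beta\}&\neg(\alpha\vee\beta)&\{\neg\alpha,\neg\beta\}\\
\alpha\rightarrow\beta&\{\neg\alpha\}\mid\{\beta\}&\neg(\alpha\rightarrow\beta)&\{\alpha,\neg\beta\}\\
\alpha\leftrightarrow\beta&\{\alpha,\beta\}\mid\{\neg\alpha,\neg\beta\}&\neg(\alpha\leftrightarrow\beta)&\{\alpha,\neg\beta\}\mid\{\neg\alpha,\beta\}\\
\alpha U\beta&\{\beta\}\mid\{\alpha,X(\alpha U\beta)\}&\neg(\alpha U\beta)&\{\neg\alpha,\neg\beta\}\mid\{\neg\beta,X\neg(\alpha U\beta)\}\\
F\alpha&\{\alpha\}\mid\{XF\alpha\}&\neg F\alpha&\{\neg\alpha,X\neg F\alpha\}\\
G\alpha&\{\alpha,XG\alpha\}&\neg G\alpha&\{\neg\alpha\}\mid\{X\neg G\alpha\}
\end{array}
\]
The choice of static rule and pivot is free at every node. Three facts can be read off the table.
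\begin{itemize}
\item[(S1)] A model of a pivot is a model of one of its alternatives.
\item[(S2)] The first alternative of an eventuality $\varepsilon$ consists of its goal alone. The second contains $X\varepsilon$.
\item[(S3)] Decomposition removes only the pivot $\psi$, which is not elementary. It adds at most two formulas, each of which is $X\psi$ or is shorter than $\psi$.
\end{itemize}

Some static rule applies to a leaf exactly when the leaf is not poised. At a poised leaf $w$, the first applicable rule of the following four is used. Here $u$ and $v$ range over poised nodes.

\step{LOOP} Tick $w$ if there is $u<w$ with $\Gamma_u\supseteq\Gamma_w$ and $P(u,w)=\emptyset$.

\step{PRUNE} Cross $w$ if there are $u<v<w$ with $\Gamma_u=\Gamma_v=\Gamma_w$ and $P(u,v)=P(u,w)$.

\step{\prunez} Cross $w$ if there is $v<w$ with $\Gamma_v=\Gamma_w$ and $P(v,v)=P(v,w)\neq\emptyset$.

\step{TRANSITION} Give $w$ one child, labelled $\{\alpha\mid X\alpha\in\Gamma_w\}\cup\{\neg\alpha\mid\neg X\alpha\in\Gamma_w\}$.

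\smallskip
Only the notation differs from \cite{Rey16}. The equation in PRUNE says that each $X$-eventuality of the label that is fulfilled in $(v,w]$ is also fulfilled in $(u,v]$. The condition in \prunez\ says that the label has $X$-eventualities and that none is fulfilled in $(v,w]$.

\section{The motivation for the proof}
\label{sec:motiv}

Suppose that we cared about just one eventuality. We could steer towards its goal by a shortest route. The remaining distance depends only on the current poised label and drops at each time step, so no poised label would repeat on the way.

With several eventualities, labels may have to repeat, and we must decide which eventuality to steer towards. Say that a label has occurred at $u$ and again at $v$. If LOOP does not tick $v$, then some demand made at $u$ is still pending. To escape PRUNE we must fulfil one such demand before the label returns.

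There may be many nodes $u$ to worry about, but the \emph{oldest} pending demand serves for all of them at once. If anything has been waiting since $u$, then so has the oldest.

This policy is used only to find a ticked leaf in a tableau that is already finished. It places no fairness condition on how the tableau is built.

\section{Proof of Correctness: Soundness and Completeness}
\label{sec:correct}

\begin{theorem}[Reynolds]\label{thm:main}
However the leaves, rules and pivots are chosen, the construction of a tableau for $\phi$ finishes. The finished tableau is successful if and only if $\phi$ is satisfiable.
\end{theorem}

This is the conjunction of the next three lemmas. The first two are proved in the usual way (compare \cite{Rey16long,GGMR18}). The new argument is the proof of the third.

\begin{lemma}[Termination]\label{lem:term}
Every tableau construction finishes after finitely many steps.
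\end{lemma}

\begin{proof}
Otherwise K\"onig's lemma gives an infinite branch. By (S3), decomposition lowers the sum of $3^{|\psi|}$ over the non-elementary formulas $\psi$ of the label. So the branch has infinitely many poised nodes. Labels contain only formulas $\psi$, $\neg\psi$, $X\psi$ and $X\neg\psi$ with $\psi$ a subformula of $\phi$, so infinitely many poised nodes $u_0<u_1<\cdots$ share one label. The finite sets $P(u_0,u_i)$ can only shrink, so $P(u_0,u_i)=P(u_0,u_{i+1})$ for some $i\geq1$. Then the condition of PRUNE holds at $u_{i+1}$, which therefore has no child. This is a contradiction.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If a tableau for $\phi$ is successful then $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Cut a ticked branch at its TRANSITION steps into blocks $0,\dots,n$. Let $v_i$ be the last node of block $i$, and $H_i$ the union of the labels in that block. Every poised node of the branch is some $v_i$. Put $s(i)=i+1$ for $i<n$. Put $s(n)=m+1$ if $v_n$ is ticked by LOOP with ancestor $v_m$, and $s(n)=n$ if it is ticked by EMPTY. Take the structure on $\{0,\dots,n\}$ with successor function $s$ and $g(i)=H_i\cap AP$. Let $\pi^i$ be its fullpath from $i$.

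By (S3), the elementary members of $H_i$ are exactly the members of $\Gamma_{v_i}$, and every other member is a pivot in block $i$. Hence:
\begin{itemize}
\item[(a)] $H_i$ contains neither $\bot$, nor $\neg\top$, nor a pair $p,\neg p$.
\item[(b)] $H_i$ includes an alternative of each of its non-elementary members.
\item[(c)] If $X\alpha\in H_i$ then $\alpha\in H_{s(i)}$, and if $\neg X\alpha\in H_i$ then $\neg\alpha\in H_{s(i)}$. (For $i=n$, use that $\Gamma_{v_n}$ is empty or included in $\Gamma_{v_m}$.)
\item[(d)] The goal of any eventuality $\varepsilon\in H_i$ lies in $H_j$ for some $j$ on $\pi^i$.
\end{itemize}
If (d) failed, then (S2), (b) and (c) would put $X\varepsilon$ in $H_j$ for every $j$ on $\pi^i$, including $j=n$. So the tick would be by LOOP, with $X\varepsilon\in\Gamma_{v_n}\subseteq\Gamma_{v_m}$. As $P(v_m,v_n)=\emptyset$, the goal would lie in one of $H_{m+1},\dots,H_n$. But $m+1,\dots,n$ are all on $\pi^i$.

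We show by induction on $|\psi|$ that $\psi\in H_i$ implies $\pi^i\models\psi$, for all $i$. Atoms, constants and their negations are covered by (a), the other Boolean cases by (b), and $X\alpha$ and $\neg X\alpha$ by (c). The cases $F\alpha$ and $\neg G\alpha$ follow from (d). So does $\alpha U\beta$, since (b) and (c) supply $\alpha$ along $\pi^i$ until $\beta$ first appears. For $G\alpha$ and $\neg F\alpha$, they supply $\alpha$ and $\neg\alpha$ respectively all along $\pi^i$. For $\neg(\alpha U\beta)$, they supply $\neg\beta$ either for ever, or up to and including some $H_j$ that contains $\neg\alpha$. Finally $\phi\in H_0$, so $\pi^0\models\phi$.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
If $\phi$ is satisfiable then every finished tableau for $\phi$ is successful.
\end{lemma}

\begin{proof}
Fix a finished tableau, and a linear order on $X$-eventualities for breaking ties. For a satisfiable set $\Gamma$ and an $X$-eventuality $e\in\Gamma$ with goal $\gamma$, define the \emph{distance}
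\[
d(\Gamma,e)=\min\{\,k\geq1\mid \sigma_{\geq k}\models\gamma\text{ for some model $\sigma$ of }\Gamma\,\}.
\]
It exists because a model of $\Gamma$ satisfies $e$.

\step{FOCUS}
Let $v$ be a poised node. Take the highest poised $t\leq v$ with $P(t,v)\neq\emptyset$, and call the least member $e=X\varepsilon$ of $P(t,v)$ the \emph{focus} of $v$. If there is no such $t$ then $v$ has no focus.

The focus belongs to every poised label from $t$ to $v$. Indeed, each TRANSITION turns $X\varepsilon$ into $\varepsilon$, which is decomposed before the next poised node. Its goal does not appear in $(t,v]$, so (S2) gives back $X\varepsilon$. By the choice of $t$ it follows that, for every poised $u\leq v$,
\begin{equation}\label{eq:focus}
\text{if }P(u,v)\neq\emptyset\text{ then $v$ has a focus, and it lies in }P(u,v).
\end{equation}

\step{BRANCH}
Let $\sigma$ be a model of $\Gamma_x$. To \emph{follow $\sigma$ from $x$} is to move, for as long as the current node is decomposed, to its first child whose label $\sigma$ satisfies. Such a child exists by (S1). No static rule crosses a satisfiable label, so we stop at an empty or poised label, and $\sigma$ satisfies it.

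Start by following a model of $\phi$ from the root. On reaching a poised node $v$ that is not a leaf, choose a model $\sigma$ of $\Gamma_v$ attaining $d(\Gamma_v,e)$, where $e$ is the focus of $v$. (If there is no focus, choose any model of $\Gamma_v$.) Then $\sigma_{\geq1}$ satisfies the label of the child of $v$, and we follow $\sigma_{\geq1}$ from there. By Lemma~\ref{lem:term}, repeating this brings us to a leaf $w$, which is empty or poised.

\step{DESCENT}
Let $v<v'$ be consecutive poised nodes on this branch, and suppose that $v$ has a focus $e=X\varepsilon$ that is not fulfilled in $(v,v']$. Then
\begin{equation}\label{eq:descent}
e\text{ is the focus of }v',\qquad\text{and}\qquad d(\Gamma_{v'},e)<d(\Gamma_v,e).
\end{equation}
The first part holds because $P(u,v')\subseteq P(u,v)$ for all poised $u\leq v$, while $e$ stays in $P(t,v')$ for the node $t$ that defined it. For the second, let $\gamma$ be the goal of $e$ and $\sigma$ the model chosen at $v$, so that $\sigma_{\geq k}\models\gamma$ for $k=d(\Gamma_v,e)$. When $\varepsilon$ was decomposed between $v$ and $v'$ we did not take the first child, so $\sigma_{\geq1}\not\models\gamma$ by (S2). Hence $k\geq2$, and the model $\sigma_{\geq1}$ of $\Gamma_{v'}$ shows that $d(\Gamma_{v'},e)\leq k-1$.

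\step{PRUNE and \prunez}
Suppose that $w$ is crossed, necessarily by one of these two rules. Then there are poised nodes $u\leq v<w$ with
\begin{equation}\label{eq:stall}
\Gamma_v=\Gamma_w\qquad\text{and}\qquad P(u,v)=P(u,w)\neq\emptyset.
\end{equation}
For \prunez, take $u=v$. For PRUNE, $P(u,v)$ is non-empty because LOOP did not tick $v$.

By (\ref{eq:focus}), the focus $e$ of $v$ lies in $P(u,v)=P(u,w)$, so it is not fulfilled in $(v,w]$. Applying (\ref{eq:descent}) at each step from $v$ to $w$ gives $d(\Gamma_w,e)<d(\Gamma_v,e)$. This is absurd, since $\Gamma_v=\Gamma_w$. So $w$ is ticked.
\end{proof}

\section{A Stronger Rule}
\label{sec:strong}

Once (\ref{eq:stall}) is reached, the proof does not compare the label of $u$ with any other label, and it needs only one half of the equation $\Gamma_v=\Gamma_w$. This suggests a single rule in place of the two.

\step{STALL} Cross a poised leaf $w$ if there are poised $u\leq v<w$ with $\Gamma_v\subseteq\Gamma_w$ and $P(u,v)=P(u,w)\neq\emptyset$.

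\begin{lemma}
Theorem~\ref{thm:main} remains true when PRUNE and \prunez\ are replaced by STALL.
\end{lemma}

\begin{proof}
In the proof of Lemma~\ref{lem:term}, either $P(u_0,u_i)=\emptyset$ and LOOP ticks $u_i$, or the condition of STALL holds at $u_{i+1}$. The proof of Lemma~\ref{lem:sound} does not involve pruning. In the proof of Lemma~\ref{lem:complete}, a crossed $w$ again yields $d(\Gamma_w,e)<d(\Gamma_v,e)$. This is impossible, because every model of $\Gamma_w$ is a model of $\Gamma_v$.
\end{proof}

By the derivation of (\ref{eq:stall}), STALL applies whenever one of the original rules does. It can also apply sooner. For $Fq\wedge G\psi$ with $\psi=p\vee(p\wedge r)$, some branch begins with the poised labels $\{p,XFq,XG\psi\}$ and $\{p,r,XFq,XG\psi\}$. STALL crosses the second, although no poised label has repeated. We have not measured the effect on running times.

\section{Example}
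\label{sec:example}

We trace the completeness proof on a formula used in \cite{Rey16}:
\[
a\wedge G(a\leftrightarrow X\neg a)\wedge GFb_1\wedge GFb_2\wedge G(b_1\rightarrow\neg a)\wedge G(b_2\rightarrow\neg a)\wedge G\neg(b_1\wedge b_2).
\]
In its models, $b_1$ and $b_2$ hold only at odd times and never together. Order $XFb_1$ before $XFb_2$. The poised nodes of our branch are as follows, omitting the six formulas $XG\psi$ common to all their labels.
\[
\begin{array}{c|l|c|c|c}
\text{node}&\text{label}&\text{focus}&\text{waiting since}&\text{distance}\\ \hline
v_0&a,\ X\neg a,\ \neg b_1,\ \neg b_2,\ XFb_1,\ XFb_2&XFb_1&v_0&1\\
v_1&\neg a,\ \neg X\neg a,\ b_1,\ \neg b_2,\ XFb_2&XFb_2&v_0&2\\
v_2&\text{as at }v_0&XFb_2&v_0&1\\
v_3&\neg a,\ \neg X\neg a,\ \neg b_1,\ b_2,\ XFb_1&XFb_1&v_2&2\\
v_4&\text{as at }v_0&XFb_1&v_2&1
\end{array}
\]
LOOP ticks $v_4$, since $P(v_0,v_4)=\emptyset$. The decisive choice is at $v_2$, where both eventualities are at distance $1$ but $XFb_2$ is older. Steering towards $b_1$ instead would reproduce the label of $v_1$, and \prunez\ would cross the branch.

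\section{Conclusion}
\label{sec:concl}

The completeness of Reynolds' tableau comes down to two facts. The oldest pending eventuality belongs to every non-empty set of pending demands, and a shortest route to its goal repeats no poised label. Together they lead straight to a ticked leaf in any finished tableau for a satisfiable formula, and they leave room for more pruning than the original rules perform.

The argument uses little about LTL beyond (S1)--(S3) and the meaning of $X$. It would be interesting to see whether it also shortens the proofs for the tableaux with past operators and timing constraints.

\begin{thebibliography}{99}

\bibitem{BGMR16}
M. Bertello, N. Gigante, A. Montanari \& M. Reynolds (2016):
\emph{Leviathan: A New LTL Satisfiability Checking Tool Based on a One-Pass Tree-Shaped Tableau}.
In: IJCAI 2016, pp. 950--956.

\bibitem{BL08}
K. Br\"unnler \& M. Lange (2008):
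\emph{Cut-free sequent systems for temporal logic}.
J. Log. Algebr. Program. 76(2), pp. 216--225.

\bibitem{GHLN08}
J. Gaintzarain, M. Hermo, P. Lucio \& M. Navarro (2008):
\emph{Systematic Semantic Tableaux for PLTL}.
Electr. Notes Theor. Comput. Sci. 206, pp. 59--73.

\bibitem{GGMR18}
L. Geatti, N. Gigante, A. Montanari \& M. Reynolds (2018):
\emph{One-Pass and Tree-Shaped Tableau Systems for TPTL and TPTL$_b$+Past}.
In: GandALF 2018, EPTCS 277, doi:10.4204/EPTCS.277.13. arXiv:1809.03101.

\bibitem{GGMV24}
L. Geatti, N. Gigante, A. Montanari \& G. Venturato (2024):
\emph{SAT Meets Tableaux for Linear Temporal Logic Satisfiability}.
J. Autom. Reasoning 68, article 6, doi:10.1007/s10817-023-09691-1.

\bibitem{LS01}
M. Lange \& C. Stirling (2001):
\emph{Focus Games for Satisfiability and Completeness of Temporal Logic}.
In: LICS 2001, IEEE.

\bibitem{MR17}
J. C. McCabe-Dansted \& M. Reynolds (2017):
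\emph{A Parallel Linear Temporal Logic Tableau}.
arXiv:1709.02101.

\bibitem{Rey16}
M. Reynolds (2016):
\emph{A New Rule for LTL Tableaux}.
In: GandALF 2016, EPTCS 226, pp. 287--301. arXiv:1609.04102.

\bibitem{Rey16long}
M. Reynolds (2016):
\emph{A traditional tree-style tableau for LTL}.
arXiv:1604.03962.

\bibitem{Sch98}
S. Schwendimann (1998):
\emph{A New One-Pass Tableau Calculus for PLTL}.
In: TABLEAUX '98, LNCS 1397, Springer, pp. 277--292.

\bibitem{Wol85}
P. Wolper (1985):
\emph{The tableau method for temporal logic: an overview}.
Logique et Analyse 28.

\end{thebibliography}

\end{document}
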